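\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Liesl}{\mathfrak{sl}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\la}{\lambda}
\newcommand{\TT}{\mathcal{T}_\lambda}
\newcommand{\FF}{\tilde{\mathcal{F}}_\lambda}
\newcommand{\X}{\mathcal{X}}
\newcommand{\diff}{\mathsf{d}}
\newcommand{\inn}[2]{\left\langle #1\,\vert\,#2\right\rangle}
\newcommand{\pb}[1]{\{#1\}_{\tilde R}}
\newcommand{\PB}{\{\cdot\,,\cdot\}_{\tilde R}}
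\DeclareMathOperator{\ad}{ad}

\title{A short proof of the integrability of the periodic\\ Full Kostant-Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Abdeljelil proved that the periodic Full Kostant-Toda lattice is Liouville integrable on every simple Lie algebra. We give a short proof which is the same for all types. The independence of the constants of motion and the rank of the Poisson structure are both deduced from the identity $[e,\bo]=\n$, where $\bo$ is a Borel subalgebra, $\n$ is its nilradical and $e$ is the sum of the simple root vectors. The proof needs no Casimir functions, no classification and no computer calculation.
\end{abstract}

\tableofcontents

\section{Introduction}

On $\Liesl_n(\C)$, the \emph{periodic Full Kostant-Toda lattice} is the Lax equation
\[
\dot L=[L,L_-],\qquad L=\la E_{n1}+\sum_{i=1}^{n-1}E_{i,i+1}+X+\la^{-1}Y .
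\]
Here $\la$ is a formal parameter, $X$ is lower triangular and traceless, $Y$ is strictly upper triangular, and $L_-$ is the sum of $\la^{-1}Y$ and the strictly lower triangular part of $X$. Taking $X$ bidiagonal and $Y\in\C E_{1n}$ gives the periodic Toda lattice. Deleting the terms that involve $\la$ gives the non-periodic Full Kostant-Toda lattice. For all these systems, integrability has the following meaning \cite[Definition 4.13]{AMV}.

\begin{definition}\label{def:liouville}
Consider a Poisson manifold $M$ whose Poisson tensor has maximal rank $2r$. Functions $F_1,\dots,F_s$ on $M$ form a \emph{Liouville integrable system} when
\begin{enumerate}
\item[(1)] their pairwise Poisson brackets vanish;
\item[(2)] their differentials are linearly independent on a dense open set;
\item[(3)] $s=\dim M-r$.
\end{enumerate}
\end{definition}

The non-periodic Toda lattice of a simple Lie algebra was solved by Kostant \cite{Kos79}. The full non-periodic lattice was treated in type $A$ by Deift, Li, Nanda and Tomei \cite{DLNT} and by Ercolani, Flaschka and Singer \cite{EFS}, and in all types by Gekhtman and Shapiro \cite{GS}. The periodic matrix equation above belongs to the flows of van Moerbeke and Mumford \cite{vMM}; see also Li and Nie \cite{LN} for related flows on matrix loops.

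Ben Abdeljelil \cite{BA} defined the periodic Full Kostant-Toda lattice on an arbitrary simple Lie algebra $\g$ and proved its Liouville integrability. That proof, in its arXiv version, has three long steps. Independence is reduced to a theorem of Ra\"\i s by an analysis of the monomials of the invariant polynomials. The rank of the Poisson structure is bounded above by constructing independent Casimirs. It is bounded below by a study of the root systems $A_\ell$, $B_\ell$, $C_\ell$, $D_\ell$ one at a time, together with a Maple computation for the five exceptional types.

We prove the same theorem, with the same phase space, bracket and functions, and replace the three steps as follows.
\begin{itemize}
\item A rescaling removes the constant part of the Lax operator. The differentials of the constants of motion then become the coefficients of $\exp(-t\ad_e)$ applied to a basis of the Cartan subalgebra. These span $\bo$, because $[e,\bo]=\n$.
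\item The upper bound on the rank is a formal consequence of involutivity and independence.
\item At one explicit point, the nonzero block of the Poisson matrix is the map $\ad_e\colon\bo\to\n$. So the lower bound is again the identity $[e,\bo]=\n$.
\end{itemize}
Beyond basic structure theory, we use only the representations of $\Liesl_2(\C)$ and the classical formula for the Jacobian of the basic invariants.

Several ingredients have earlier sources. The setting comes from \cite{BA}, as does the idea of testing independence and rank at points where $Y$ is a regular nilpotent element. Involutivity is the Adler-Kostant-Symes argument \cite[Section 4.4]{AMV}. Lemma~\ref{lem:onto} is due to Kostant \cite{Kos59}. Lemma~\ref{lem:basis} is the theorem of Ra\"\i s used in \cite{BA}; it is stated, with the recursion under $\ad_e$, in \cite[Section 2]{Rais}, and it belongs to the argument shift method of Mishchenko and Fomenko \cite{MF,Kos09}. All of these are proved below.

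The closest later work is by Panyushev and Yakimova. The phase space is the dual of Feigin's contraction $\bo\ltimes(\g/\bo)$, and they computed the index of this Lie algebra from its invariants \cite{PY12}. They also observed that the index follows from Ra\"\i s's formula for semi-direct products \cite[Section 2]{PY21}; our lower bound is an elementary instance of that mechanism. In \cite[Section 4]{PY21} they studied the coefficients of $P(X+tY)$, for $P$ invariant, which are the leading terms of our constants of motion. There independence rests on a pencil of Poisson brackets, the indices of two contractions and the codimension of the singular set of $\g$. We use none of these results. Our contribution is the direct route from one identity to the whole theorem.

Section~\ref{sec:def} recalls the lattice and Section~\ref{sec:poisson} its Hamiltonian structure. The main theorem is stated and proved in Section~\ref{sec:int}. Section~\ref{sec:other} comments on other phase spaces.

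\section{The lattice associated with a simple Lie algebra}\label{sec:def}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with Killing form $\inn{\cdot}{\cdot}$. Fix a Cartan subalgebra $\h$, simple roots $\alpha_1,\dots,\alpha_\ell$ and nonzero root vectors $e_\alpha$. We write $N$ for the number of positive roots, $|\alpha|$ for the height of a root $\alpha$, and $\beta$ for the highest root. Put
\[
e:=e_{\alpha_1}+\dots+e_{\alpha_\ell},
\]
and define $h\in\h$ by $\alpha_i(h)=1$ for all $i$. Then $[h,e]=e$, and the eigenspaces $\g_k$ of $\ad_h$ give the grading of $\g$ by height, with $\g_0=\h$. Set
\[
\bo:=\g_{\geqslant0},\qquad \n:=\g_{>0},\qquad \bo_-:=\g_{\leqslant0},\qquad \n_-:=\g_{<0}.
\]
The Killing form puts $\bo$ in duality with $\bo_-$, and $\n$ in duality with $\n_-$. We have $\dim\n=N$ and $\dim\bo=N+\ell$.

\begin{definition}[\cite{BA}]
Let $f:=e+\la e_{-\beta}$ and $V:=\bo_-\oplus\la^{-1}\n$. The \emph{phase space} is the affine space
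\[
\TT:=f+V=\{\,L=f+X+\la^{-1}Y \mid X\in\bo_-,\ Y\in\n\,\},
\]
of dimension $\dim\g=2N+\ell$. The \emph{periodic Full Kostant-Toda lattice} is the equation
\begin{equation}\label{eq:lax}
\dot L=[L,L_-]
\end{equation}
on $\TT$, where $L_-$ is the sum of $\la^{-1}Y$ and the $\n_-$-component of $X$.
\end{definition}

\section{The Poisson structure}\label{sec:poisson}

\subsection{The loop algebra and its splitting}

Grade $\tg:=\g\otimes\C[\la,\la^{-1}]$ by giving $\la^k\g_i$ the degree $i+(|\beta|+1)k$, and let $\tg_k$ be the component of degree $k$. Then
\[
f\in\tg_1,\qquad V=\bigoplus_{-|\beta|\leqslant k\leqslant0}\tg_k .
\]
For $u,v\in\tg$, let $\inn{u}{v}_\la$ be the constant term of the Laurent polynomial $\inn{u(\la)}{v(\la)}$. This symmetric form is invariant. It puts $\tg_k$ in duality with $\tg_{-k}$ and vanishes on all other pairs of components.

The loop algebra is the direct sum of the subalgebras
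\[
\tg_+:=\tg_{\geqslant0}=\bo\oplus\la\g[\la],\qquad \tg_-:=\tg_{<0}=\n_-\oplus\la^{-1}\g[\la^{-1}].
\]
We write $u=u_++u_-$ accordingly, which agrees with the notation $L_-$ in (\ref{eq:lax}). The $R$-matrix $\tilde R(u)=u_+-u_-$ has the associated Lie bracket $[u_+,v_+]-[u_-,v_-]$.

\subsection{The bracket on the phase space}

Let $F$ be a polynomial function on $\TT$. A \emph{gradient} of $F$ at $L$ is any $u\in\tg$ such that $\diff_LF=\inn{u}{\cdot}_\la$ on $V$. Gradients exist, and are unique modulo
\[
V^\perp=\tg_-\oplus\tg_{>|\beta|}.
\]
If $u$ and $v$ are gradients of $F$ and $G$ at $L$, put
\begin{equation}\label{eq:bracket}
\pb{F,G}(L):=\inn{L}{[u_+,v_+]-[u_-,v_-]}_\la .
\end{equation}

\begin{proposition}\label{prop:poisson}
Formula (\ref{eq:bracket}) does not depend on the choice of gradients and defines a Poisson structure on $\TT$. Moreover,
\begin{equation}\label{eq:linear}
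\pb{F,G}(L)=\inn{L-f}{[u_+,v_+]}_\la .
\end{equation}
\end{proposition}

\begin{proof}
The element $L\in\tg_{\leqslant1}$ is orthogonal to $[u_-,v_-]\in\tg_{\leqslant-2}$, and $f$ is orthogonal to $\tg_+$. This gives (\ref{eq:linear}). Now $u_+$ and $v_+$ are determined modulo $\tg_{>|\beta|}$, which is an ideal of $\tg_+$ orthogonal to $L-f\in V$. Hence (\ref{eq:linear}) is well defined. It is the Lie-Poisson bracket of the finite-dimensional Lie algebra $\q:=\tg_+/\tg_{>|\beta|}$, carried from $\q^*\simeq V$ to $\TT$ by the translation by $f$.
\end{proof}

For a function restricted from $\tg$, we may use its gradient on $\tg$ in (\ref{eq:bracket}). So $\PB$ is the restriction to $\TT$ of the $\tilde R$-bracket of $\tg$, which is the Poisson structure considered in \cite{BA}.

\subsection{The Hamiltonian form of the lattice}

We define Hamiltonian vector fields by $\X_G[F]=\pb{F,G}$.

\begin{proposition}\label{prop:lax}
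If $G$ has a gradient $v$ at $L$ such that $[L,v]=0$, then $\X_G(L)=[L,v_-]$. In particular, (\ref{eq:lax}) is the Hamiltonian vector field of $H(L):=\frac12\inn{L}{L}_\la$.
\end{proposition}

\begin{proof}
Let $u\in\tg$ and $F:=\inn{u}{\cdot}_\la$. We have $[u_+,v_+]-[u_-,v_-]=[u_+,v]+[v_-,u]$. By invariance of the form,
\[
\inn{u}{\X_G(L)}_\la=\pb{F,G}(L)=\inn{[v,L]}{u_+}_\la+\inn{[L,v_-]}{u}_\la=\inn{u}{[L,v_-]}_\la .
\]
Since $u$ is arbitrary, the first claim follows. For $G=H$, take $v=L$.
\end{proof}

\section{Liouville integrability}\label{sec:int}

Let $P_1,\dots,P_\ell$ be homogeneous generators of the algebra of invariant polynomials on $\g$, of degrees $m_1+1\leqslant\dots\leqslant m_\ell+1$. We recall two classical facts. Their restrictions to $\h$ freely generate the invariants of the Weyl group (Chevalley's theorem, \cite[Chapter VIII, \S8.3]{Bou}). Consequently \cite[\S3.13]{Hum}, in linear coordinates $z_1,\dots,z_\ell$ on $\h$,
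\begin{equation}\label{eq:jacobian}
\det\left(\frac{\partial (P_i|_\h)}{\partial z_k}\right)=c\prod_{\alpha>0}\alpha,\qquad c\neq0 .
\end{equation}
Comparing degrees in (\ref{eq:jacobian}) gives $m_1+\dots+m_\ell=N$.

The gradient $x\mapsto\nabla_xP_i$ for the Killing form is a homogeneous polynomial map $\g\to\g$ of degree $m_i$. As $P_i$ is invariant, this map commutes with inner automorphisms and satisfies $[x,\nabla_xP_i]=0$. Substituting $L\in\tg$ for $x$, we obtain $P_i(L)\in\C[\la,\la^{-1}]$ and $\nabla_LP_i\in\tg$.

For $L\in\TT$, let $\tilde F_{j,i}(L)$ be the coefficient of $\la^{-j}$ in $P_i(L)$. The family of \cite{BA} is
\[
\FF:=(\tilde F_{j,i},\ 1\leqslant i\leqslant\ell,\ 0\leqslant j\leqslant m_i).
\]
It has $\sum_i(m_i+1)=N+\ell$ members. One of them, $\tilde F_{0,1}$, is a nonzero multiple of $H$, because $P_1$ is proportional to $\inn{x}{x}$. Since $\tilde F_{j,i}(L)$ is the constant term of $\la^jP_i(L)$, the chain rule shows that
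\begin{equation}\label{eq:grad}
\la^j\,\nabla_LP_i\ \text{ is a gradient of $\tilde F_{j,i}$ at $L$, and it commutes with $L$.}
\end{equation}

\begin{proposition}\label{prop:inv}
The family $\FF$ is in involution.
\end{proposition}

\begin{proof}
Let $u,v$ be the gradients (\ref{eq:grad}) of two members of $\FF$. By Proposition~\ref{prop:lax}, their bracket at $L$ equals $\inn{u}{[L,v_-]}_\la=\inn{[u,L]}{v_-}_\la=0$.
\end{proof}

\begin{theorem}[Ben Abdeljelil]\label{thm:main}
For every complex simple Lie algebra $\g$, the triple $(\TT,\PB,\FF)$ is a Liouville integrable system, of rank $\dim\g-\ell$.
\end{theorem}

\begin{proof}
Condition (1) of Definition~\ref{def:liouville} is Proposition~\ref{prop:inv}, and condition (2) is Proposition~\ref{prop:indep} below. By Proposition~\ref{prop:rank} below, the rank is $2N=\dim\g-\ell$. Hence $\dim\TT-N=N+\ell$ is the number of members of $\FF$, which is condition (3).
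\end{proof}

Both remaining propositions depend on the following lemma.

\begin{lemma}\label{lem:onto}
We have $[e,\g_k]=\g_{k+1}$ for all $k\geqslant0$. Hence $[e,\bo]=\n$ and $\bo=\sum_{j\geqslant0}\ad_e^j\h$.
\end{lemma}

\begin{proof}
The elements $[e_{\alpha_i},e_{-\alpha_i}]$ form a basis of $\h$, so we can write $2h=\sum_ic_i[e_{\alpha_i},e_{-\alpha_i}]$. Let $e':=\sum_ic_ie_{-\alpha_i}$. A difference of two simple roots is not a root, so $[e,e']=2h$, and $(e,2h,e')$ is an $\Liesl_2$-triple. Its weight space of weight $2k$ in $\g$ is $\g_k$. In any finite-dimensional $\Liesl_2(\C)$-module, $e$ maps the space of weight $m\geqslant0$ onto the space of weight $m+2$.
\end{proof}

\subsection{Independence of the constants of motion}

Define vectors $v_{j,i}\in\g$ by the expansion $\nabla_{h+te}P_i=\sum_{j=0}^{m_i}t^jv_{j,i}$.

\begin{lemma}\label{lem:basis}
The vectors $v_{j,i}$, for $1\leqslant i\leqslant\ell$ and $0\leqslant j\leqslant m_i$, form a basis of $\bo$.
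\end{lemma}

\begin{proof}
The vector $v_{0,i}=\nabla_hP_i$ commutes with $h$. It therefore lies in $\h$ and is the gradient of $P_i|_\h$ at $h$. No root vanishes at $h$, so $v_{0,1},\dots,v_{0,\ell}$ is a basis of $\h$ by (\ref{eq:jacobian}).

From $[h,e]=e$ we get $h+te=\exp(-t\ad_e)h$, and therefore
\[
\sum_{j=0}^{m_i}t^jv_{j,i}=\exp(-t\ad_e)\,v_{0,i}.
\]
Thus $\ad_e^jv_{0,i}$ equals $(-1)^jj!\,v_{j,i}$ for $j\leqslant m_i$, and vanishes for $j>m_i$. It follows that the $v_{j,i}$ span $\sum_j\ad_e^j\h$, which is $\bo$ by Lemma~\ref{lem:onto}. Their number is $N+\ell=\dim\bo$.
\end{proof}

\begin{proposition}\label{prop:indep}
The differentials of the members of $\FF$ are linearly independent on a nonempty Zariski open subset of $\TT$.
\end{proposition}

\begin{proof}
The functions are polynomial, so one point of independence is enough. For $s\neq0$, consider
\[
L_s:=f+s^{-1}(h+\la^{-1}e)\in\TT .
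\]
Let $w_{j,i}(s)\in\g$ be the coefficient of $\la^{-j}$ in $\nabla_{sf+h+\la^{-1}e}P_i$. It is a polynomial in $s$, and $w_{j,i}(0)=v_{j,i}$. By (\ref{eq:grad}) and the homogeneity of $\nabla P_i$,
\[
\diff_{L_s}\tilde F_{j,i}(A)=s^{-m_i}\inn{w_{j,i}(s)}{A}\qquad\text{for all }A\in\bo_-\subset V .
\]
The determinant of the $N+\ell$ linear forms $\inn{w_{j,i}(s)}{\cdot}$ on $\bo_-$ is a polynomial in $s$. It is nonzero at $s=0$, by Lemma~\ref{lem:basis} and the duality between $\bo$ and $\bo_-$. So it is nonzero at some $s\neq0$, and the differentials are independent at the corresponding point $L_s$.
\end{proof}

\subsection{The rank of the Poisson structure}

\begin{proposition}\label{prop:rank}
The Poisson structure $\PB$ on $\TT$ has rank $2N$.
\end{proposition}

\begin{proof}
Let $2r$ be the rank. It is attained on a nonempty Zariski open set, hence at a point where the differentials of $\FF$ are independent. By Proposition~\ref{prop:inv}, they span there an isotropic subspace of dimension $N+\ell$ of the cotangent space. For a skew form of rank $2r$ on a space of dimension $2N+\ell$, isotropic subspaces have dimension at most $2N+\ell-r$. Hence $r\leqslant N$.

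For the opposite inequality, take $a\in\bo$ and $c\in\n_-$. The functions $x_a(L):=\inn{a}{X}$ and $y_c(L):=\inn{c}{Y}$ have the gradients $a$ and $\la c$, both in $\tg_+$. As $a$ and $c$ run through bases, they form coordinates on $\TT$. At the point $L=f+\la^{-1}e$, formula (\ref{eq:linear}) gives
\[
\pb{x_a,x_{a'}}=0,\qquad \pb{y_c,y_{c'}}=0,\qquad \pb{x_a,y_c}=\inn{e}{[a,c]}=\inn{[e,a]}{c}.
\]
Since $[e,\bo]=\n$ is in duality with $\n_-$, the block $(\pb{x_a,y_c})$ has rank $N$. So the Poisson matrix has rank $2N$ at this point, and $r\geqslant N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The Casimirs found in \cite{BA} were not needed, but they are easy to recover. The gradient (\ref{eq:grad}) of $\tilde F_{m_i,i}$ is $\nabla_{\la L}P_i\in\nabla_YP_i+\la\g[\la]$. The polynomial $P_i$ vanishes on $\n$, which consists of nilpotent elements, so $\nabla_YP_i\in\n^\perp=\bo$. This gradient thus lies in $\tg_+$, and the Hamiltonian vector field of $\tilde F_{m_i,i}$ is zero by Proposition~\ref{prop:lax}.
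\end{remark}

\section{Other phase spaces}\label{sec:other}

The only property of $f$ used in the proof of Theorem~\ref{thm:main} is that it has degree $1$. The theorem therefore holds on $f+V$ for every $f\in\tg_1$.

Ben Abdeljelil also conjectured integrability on the smaller spaces $f+\bigoplus_{-k\leqslant i\leqslant0}\tg_i$, for $1<k<|\beta|$ and $f=e+\la e_{-\beta}$. Li has announced a solution for $\Liesl_n(\C)$ \cite{Li}. Our argument does not apply to these spaces, because it uses the direction $\la^{-1}e$, which has degree $-|\beta|$.

\end{document}
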